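\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\def\H{\mathbb H}
\def\ep{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A short proof of the stability of hyperbolic space]
{A short proof of the stability of hyperbolic space under Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Schn\"urer, Schulze and Simon proved that for $n\ge4$ the scaled
  Ricci harmonic map heat flow takes every perturbation of $\H^n$ that
  is bounded in $L^2$ and sufficiently small in $C^0$ back to the
  hyperbolic metric, exponentially fast. We deduce this from standard
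  short time theory and a single energy estimate with a Gaussian
  weight. The proof covers all $n\ge3$, gives a better rate, and
  applies to every solution that stays near the hyperbolic metric,
  however it was constructed.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the behaviour near hyperbolic space of the Ricci flow
\[
  \partial_t g=-2\Ric(g).
\]
Let $h$ be the metric on $\H^n$ with sectional curvature $-1$. After a
change of scale and of time, $h$ becomes a fixed point and the equation
reads
\[
  \partial_t g=-2\Ric(g)-2(n-1)g.
\]
Adding DeTurck's term \cite{DeTurck} makes it strictly parabolic. The
result is the scaled Ricci harmonic map heat flow
\begin{equation}\label{eq:flow}
  \partial_t g=P(g)-2(n-1)g,\qquad P(g):=-2\Ric(g)+\mathcal L_Vg,
\end{equation}
where $V^k=g^{rs}\bigl({}^g\Gamma^k_{rs}-{}^h\Gamma^k_{rs}\bigr)$.

Throughout, the connection $\nabla$, the distance $d$, balls, norms,
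traces and integrals refer to $h$. Integrals are over $\H^n$ unless
otherwise indicated. Indices refer to an $h$-orthonormal frame,
repeated indices are summed, and $(g^{ab})$ is the inverse of
$(g_{ab})$.

\begin{definition}
  A \emph{solution} on $I=[0,T]$ or $I=[0,\infty)$ is a family of
  metrics that is continuous on $\H^n\times I$ and, for $t>0$, is
  smooth and satisfies the flow equation. A metric, or a family of
  metrics, is \emph{$\delta$-close} to $h$ if $|g-h|\le\delta$
  everywhere.
\end{definition}

As in \cite{SSS}, a bounded solution on $[0,\infty)$ belongs to
$\mathcal M_0^\infty(\H^n,[0,\infty))$ if each of its derivatives is
bounded on $\H^n\times[t_0,\infty)$ for every $t_0>0$.

We prove the following theorem.

\begin{theorem}\label{thm:main}
  Let $n\ge3$, $K>0$ and $\beta:=(2n-5)/4$. There is
  $\ep_1=\ep_1(n,K)>0$ such that every continuous metric $g_0$ on
  $\H^n$ with
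  \[
    \int|g_0-h|^2\le K\qquad\text{and}\qquad\sup_{\H^n}|g_0-h|\le\ep_1
  \]
  is the initial value of a solution
  $g\in\mathcal M_0^\infty(\H^n,[0,\infty))$ of \eqref{eq:flow}
  satisfying
  \begin{equation}\label{eq:decay}
    \begin{aligned}
      \sup_{\H^n}|g(t)-h|&\le C(n,K)\,e^{-\beta t}&&\text{for }t\ge0,\\
      \sup_{\H^n}|\nabla^kg(t)|&\le C(n,k,K)\,e^{-\beta t}
      &&\text{for }t\ge1,\ k\ge1.
    \end{aligned}
  \end{equation}
\end{theorem}

Since $\beta\ge\frac14>\frac1{4(n+2)}$, this contains the main theorem
of Schn\"urer, Schulze and Simon \cite[Theorem 1.2]{SSS}, which is
stated for $n\ge4$ with the rate $\frac1{4(n+2)}$. On the way we obtain
\cite[Theorem 1.3]{SSS} without its hypothesis that $g(0)-h$ tends to
zero at infinity.

\begin{theorem}\label{thm:given}
  Let $n\ge3$. There is $\delta=\delta(n)>0$ such that
  \eqref{eq:decay} holds for every solution of \eqref{eq:flow} on
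  $[0,\infty)$ that is $\delta$-close to $h$ and has
  $\int|g(0)-h|^2\le K$.
\end{theorem}

Ye \cite{Ye} studied stability on closed manifolds, and Li and Yin
\cite{LiYin} treated smooth perturbations of $\H^n$ whose curvature
approaches $-1$ exponentially at infinity. The proof in \cite{SSS}
establishes $L^2$-decay for Dirichlet problems on balls and carries it
through the construction of the solution. A separate maximum principle
argument keeps the solution near $h$ until the decay takes effect.
Bahuaud \cite{Bahuaud}, Hu, Ji and Shi \cite{HJS} and Kr\"oncke
\cite{Kroencke} extended the result to other Einstein metrics. Bamler
\cite{BamlerSym} proved stability of $\H^n$, $n\ge3$, under much weaker
decay assumptions, using heat kernel estimates in homogeneous vector
bundles. In particular, stability for $n=3$ is known. Our purpose is to
simplify the proof.

The tools are not new. Gaussian weights in energy estimates go back to
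Aronson \cite{Aronson}; see also Grigor'yan \cite{Grigoryan}. The
closest precedent for our computation is \cite[Section 3]{LiYin}, where
such a weight is combined with a spectral gap to estimate
$\Ric(g)+(n-1)g$ along the scaled Ricci flow, under curvature
assumptions. Lemma \ref{lem:koiso} is Koiso's Bochner formula
\cite{Koiso}, in the form used in \cite[Section 2.3]{BamlerCusps}. From
\cite{SSS} we keep the use of the energy of $g-h$, the passage to
pointwise bounds by interpolation, and the order in which the final
constants are chosen.

What we add is the observation that the Gaussian estimate holds for
$g-h$ itself under $C^0$-closeness alone, and that it then does the
work of both a priori arguments in \cite{SSS}. For every
$\delta$-close solution and every $p\in\H^n$ it states that
\begin{equation}\label{eq:key}
  \int e^{-\frac{d(p,\cdot)^2}4}\,|g(T)-h|^2
  \le e^{-(2n-5)T}\int e^{-\frac{d(p,\cdot)^2}{4(T+1)}}\,|g(0)-h|^2 .
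\end{equation}
The weight is at most $1$, so the $L^2$-bound makes the right hand side
small for large $T$. The weight is also integrable, so the $C^0$-bound
makes the right hand side small for bounded $T$. Moreover, the weight
decays so fast that we can integrate by parts on all of $\H^n$. We can
therefore use short time existence as a finished statement, without
reopening its proof. The Dirichlet approximations, the maximum principle
argument and the smoothing of $g_0$ in \cite{SSS} all drop out, as do
the inequalities of Kato and McKean.

Section \ref{sec:exist} records the evolution equation and Simon's
short time theory \cite{Simon}, which also underlies \cite{SSS}. In
Section \ref{sec:conv} we prove \eqref{eq:key} and both theorems.
Appendix \ref{sec:app} contains two elementary lemmas. No result of
\cite{SSS} is used.

\section{Existence}\label{sec:exist}
We write $Z:=g-h$ and begin with its evolution equation.

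\begin{lemma}\label{lem:evol}
  If $g$ solves \eqref{eq:flow} and $|Z|\le\frac12$, then
  \[
    \partial_tZ=\nabla_a\bigl(g^{ab}\nabla_bZ\bigr)+2Z-2(\tr Z)h+Q,
    \qquad |Q|\le c(n)\bigl(|Z|^2+|\nabla Z|^2\bigr).
  \]
\end{lemma}

\begin{proof}
  Shi's formula \cite[Lemma 2.1]{Shi} reads
  \[
    P(g)_{ij}=g^{ab}\nabla_a\nabla_bg_{ij}
    -g^{kl}g_{ip}R_{jkpl}-g^{kl}g_{jp}R_{ikpl}
    +(g^{-1}*g^{-1}*\nabla g*\nabla g)_{ij},
  \]
  where $*$ denotes contractions and
  $R_{ijkl}=h_{il}h_{jk}-h_{ik}h_{jl}$ is the curvature of $h$. The two
  curvature terms add up to $2g^{kk}g_{ij}-2h_{ij}$. As
  $g^{kk}=n-\tr Z+O(|Z|^2)$, the terms of order zero in
  \eqref{eq:flow} are
  \[
    2(g^{kk}-n)g+2Z=2Z-2(\tr Z)h+O(|Z|^2).
  \]
  Finally, moving $g^{ab}$ inside $\nabla_a$ costs $O(|\nabla Z|^2)$.
\end{proof}

The next theorem is the only result on parabolic equations that we
quote. It is local in time and holds for any complete background metric
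whose curvature is bounded together with its derivatives. We state it
for $h$. Part (i) is \cite[Theorem 5.2 and Lemma 5.1]{Simon} and part
(ii) is \cite[Theorem 4.3]{Simon}. Both are restated in the form used
here in \cite[Theorems 3.4 and 3.6(i)]{LS}.

\begin{theorem}[Simon]\label{thm:simon}
  There is $\eta_0=\eta_0(n)\in(0,\frac12)$ such that the unscaled flow
  $\partial_s\hat g=P(\hat g)$ has the following properties.
  \begin{enumerate}[\upshape(i)]
  \item For $0<\eta\le\eta_0$ there is $S(n,\eta)>0$ such that every
    continuous metric $g_0$ with $(1-\eta)h\le g_0\le(1+\eta)h$ is the
    initial value of a solution on $[0,S(n,\eta)]$ with
    $(1-2\eta)h\le\hat g\le(1+2\eta)h$. If $g_0$ is smooth, this
    solution is smooth up to $s=0$.
  \item Every smooth solution on $[0,S]$, $S\le1$, that is
    $\eta_0$-close to $h$ satisfies
    $|\nabla^k\hat g(s)|\le c(n,k)s^{-k/2}$ for $k\ge1$ and $0<s\le S$.
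  \end{enumerate}
\end{theorem}

Rescaling transfers this to \eqref{eq:flow}.

\begin{corollary}\label{cor:local}
  For $0<\delta\le\eta_0/2$ there are $\ep,\tau\in(0,1]$, depending
  only on $n$ and $\delta$, such that \eqref{eq:flow} has the following
  properties.
  \begin{enumerate}[\upshape(i)]
  \item Every continuous metric $g_0$ that is $\ep$-close to $h$ is the
    initial value of a $\delta$-close solution on $[0,\tau]$. If $g_0$
    is smooth, this solution is smooth up to $t=0$.
  \item Every $\delta$-close solution satisfies
    $|\nabla^kg(t)|\le c(n,k)\min\{t,\tau\}^{-k/2}$ for $k\ge1$ and
    $t>0$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Let $g(t)=e^{-2(n-1)t}\hat g(s(t))$ be the correspondence of Lemma
  \ref{lem:scale}. Put $\ep:=\delta/(4\sqrt n)$ and choose $\tau\le1$
  so small that $s(\tau)\le\min\{1,S(n,\ep)\}$ and
  $(e^{2(n-1)\tau}-1)(\sqrt n+1)\le\delta/2$. For $t\le\tau$ we then
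  have $|g(t)-\hat g(s(t))|\le\delta/2$ whenever one of the two metrics
  is $\delta$-close to $h$. Theorem \ref{thm:simon}(i) with $\eta=\ep$
  gives a $\delta/2$-close $\hat g$, which proves (i). For (ii), apply
  Theorem \ref{thm:simon}(ii) to the rescaling of $g$ on the time
  interval $[t-\frac12\min\{t,\tau\},t]$, shifted to start at $0$.
\end{proof}

\section{Convergence}\label{sec:conv}
The curvature of $h$ produces decay through the following inequality.

\begin{lemma}[Koiso]\label{lem:koiso}
  A smooth symmetric $2$-tensor field $W$ on $\H^n$ with
  $W,\nabla W\in L^2$ satisfies
  \[
    \int|\nabla W|^2\ge\int\bigl(n|W|^2-(\tr W)^2\bigr).
  \]
\end{lemma}

\begin{proof}
  By cutting off, we may assume that $W$ has compact support. In
  curvature $-1$, the Ricci identity gives
  $\nabla_a\nabla_bW_{ac}=\nabla_b\nabla_aW_{ac}-nW_{bc}+(\tr W)h_{bc}$.
  The Cauchy--Schwarz inequality and two integrations by parts yield
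  \[
    \int|\nabla W|^2\ge\int\nabla_aW_{bc}\nabla_bW_{ac}
    =\int\bigl(|{\divg W}|^2+n|W|^2-(\tr W)^2\bigr).\qedhere
  \]
\end{proof}

\begin{theorem}\label{thm:gauss}
  Let $n\ge3$. There is $\delta=\delta(n)\in(0,\eta_0/2]$ such that
  \eqref{eq:key} holds for every $\delta$-close solution of
  \eqref{eq:flow} on $[0,T]$ and every $p\in\H^n$.
\end{theorem}

\begin{proof}
  Set
  \[
    f(x,t):=\frac{d(p,x)^2}{8(T+1-t)},\qquad W:=e^{-f}Z,\qquad
    E(t):=\int|W|^2 .
  \]
  The function $f$ is smooth and $\partial_tf=2|\nabla f|^2$. Our claim
  is that $E(T)\le e^{-(2n-5)T}E(0)$.

  The volume of balls grows only exponentially, while $e^{-f}$ decays
  like a Gaussian. Hence $E$ is finite, and it is continuous on $[0,T]$
  by dominated convergence. By Corollary \ref{cor:local}(ii) and the
  equation, all derivatives of $Z$ are bounded on $\H^n\times[t_0,T]$
  for each $t_0>0$. For $t>0$ we may therefore differentiate under the
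  integral and integrate by parts. Lemma \ref{lem:evol} gives
  \begin{align*}
    \tfrac12E'=\int\Bigl(&-g^{ab}\bigl\langle\nabla_a(e^{-f}W),
    \nabla_b(e^fW)\bigr\rangle-(\partial_tf)|W|^2\\
    &+2|W|^2-2(\tr W)^2+e^{-2f}\langle Z,Q\rangle\Bigr).
  \end{align*}
  Since $g^{ab}$ is symmetric, the mixed terms in the first summand
  cancel:
  \[
    g^{ab}\bigl\langle\nabla_a(e^{-f}W),\nabla_b(e^fW)\bigr\rangle
    =g^{ab}\langle\nabla_aW,\nabla_bW\rangle
    -g^{ab}\nabla_af\,\nabla_bf\,|W|^2 .
  \]
  The eigenvalues of $(g^{ab})$ lie in $[1-2\delta,1+2\delta]$. From
  $|Z|\le\delta$ and $e^{-f}\nabla Z=\nabla W+\nabla f\otimes W$ we get
  \[
    e^{-2f}|\langle Z,Q\rangle|
    \le c(n)\delta\bigl(|W|^2+|\nabla W|^2+|\nabla f|^2|W|^2\bigr).
  \]
  Thus, with a constant $c=c(n)$,
  \begin{align*}
    \tfrac12E'\le{}&\int\Bigl(-(1-c\delta)|\nabla W|^2
    +(2+c\delta)|W|^2-2(\tr W)^2\Bigr)\\
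    &+\int\Bigl((1+c\delta)|\nabla f|^2-\partial_tf\Bigr)|W|^2 .
  \end{align*}
  Choose $\delta\le\eta_0/2$ with $(n+1)c\delta\le\frac12$. The second
  integral is then nonpositive, because $\partial_tf=2|\nabla f|^2$. In
  the first we apply Lemma \ref{lem:koiso} and discard the remaining
  negative multiple of $(\tr W)^2$. This leaves
  \[
    \tfrac12E'\le-\bigl(n-2-(n+1)c\delta\bigr)E
    \le-\bigl(n-\tfrac52\bigr)E .\qedhere
  \]
\end{proof}

From now on $\delta$ is the constant of Theorem \ref{thm:gauss}, and
$\ep,\tau$ are the corresponding constants of Corollary
\ref{cor:local}. All three depend only on $n$.

\begin{corollary}\label{cor:point}
  For each $k\ge0$ there is $C_k=C_k(n)$ such that every $\delta$-close
  solution of \eqref{eq:flow} on $[0,T]$, $T\ge\tau$, satisfies
  \begin{equation}\label{eq:point}
    |\nabla^kZ(p,T)|^4\le C_k\,e^{-(2n-5)T}
    \int e^{-\frac{d(p,\cdot)^2}{4(T+1)}}\,|Z(0)|^2
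    \qquad\text{for all }p\in\H^n.
  \end{equation}
\end{corollary}

\begin{proof}
  By Corollary \ref{cor:local}(ii), each $C^m$-norm of $Z(T)$ is bounded
  in terms of $n$ and $m$. Lemma \ref{lem:interp} therefore gives
  $|\nabla^kZ(p,T)|^4\le c(n,k)\int_{B_1(p)}|Z(T)|^2$. This integral is
  at most $e^{1/4}$ times the left hand side of \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:given}]
  The integral in \eqref{eq:point} is at most $K$, which proves
  \eqref{eq:decay} for $t\ge\tau$. For $t\le\tau$ only the first
  estimate is at issue, and it follows from $|Z|\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Choose first $T_0>0$ and then $\ep_1\in(0,\ep]$ such that
  \[
    C_0\,e^{-(2n-5)T_0}K\le\ep^4\qquad\text{and}\qquad
    C_0\,\ep_1^2\int e^{-\frac{d(p,\cdot)^2}{4(T_0+1)}}\le\ep^4 .
  \]
  The integral is finite and independent of $p$, so $\ep_1$ depends
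  only on $n$ and $K$.

  Corollary \ref{cor:local}(i) provides a $\delta$-close solution on
  $[0,\tau]$ with $g(0)=g_0$. Suppose that it has been extended to a
  $\delta$-close solution on $[0,T]$, $T\ge\tau$. Then
  \eqref{eq:point} with $k=0$ shows that $g(T)$ is $\ep$-close to $h$:
  use the first of our two choices if $T\ge T_0$, and the second if
  $T\le T_0$. Since $g(T)$ is smooth, Corollary \ref{cor:local}(i)
  continues it to a $\delta$-close solution that is smooth on
  $\H^n\times[T,T+\tau]$. The two pieces join smoothly, because
  \eqref{eq:flow} expresses all time derivatives through space
  derivatives.

  By induction we obtain a $\delta$-close solution on $[0,\infty)$. It
  lies in $\mathcal M_0^\infty(\H^n,[0,\infty))$ by Corollary
  \ref{cor:local}(ii) and the equation, and it satisfies
  \eqref{eq:decay} by Theorem \ref{thm:given}.
\end{proof}

\appendix
\section{Scaling and Interpolation}\label{sec:app}

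\begin{lemma}\label{lem:scale}
  Let $s(t):=\frac{e^{2(n-1)t}-1}{2(n-1)}$ and
  $g(t)=e^{-2(n-1)t}\hat g(s(t))$. Then $g$ solves \eqref{eq:flow} if
  and only if $\partial_s\hat g=P(\hat g)$.
\end{lemma}

\begin{proof}
  Multiplying $g$ by a constant $\lambda>0$ preserves $\Ric(g)$ and
  divides $V$ by $\lambda$, so $P(\lambda g)=P(g)$. Since
  $s'(t)=e^{2(n-1)t}$, we have
  $\partial_tg+2(n-1)g=\partial_s\hat g$.
\end{proof}

\begin{lemma}\label{lem:interp}
  For every smooth $2$-tensor field $W$ on $\H^n$, every $p\in\H^n$ and
  every $k\ge0$,
  \[
    |\nabla^kW(p)|^2\le c(n,k)\,\|W\|_{L^2(B_1(p))}\,
    \|W\|_{C^{2(k+n)}(B_1(p))}.
  \]
\end{lemma}

\begin{proof}
  Use normal coordinates on $B_1(p)$. The coefficients of $h$ in these
  coordinates do not depend on $p$, so covariant and Euclidean norms
  are uniformly equivalent. Let $u$ be a component of $W$, multiplied
  by a fixed cut-off function that is supported in the unit ball and
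  equals $1$ near the origin. With $m=k+n$ and $\Delta$ the Euclidean
  Laplacian, Sobolev's embedding gives
  \[
    \|u\|_{C^k}^2\le c\|u\|_{H^m}^2
    =c\int_{\mathbb R^n}u\,(1-\Delta)^mu\,dx
    \le c'\|u\|_{L^2}\|u\|_{C^{2m}}.\qedhere
  \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aronson} D.~G. Aronson, \emph{Bounds for the fundamental
    solution of a parabolic equation}, Bull. Amer. Math. Soc.
  \textbf{73} (1967), 890--896.

\bibitem{Bahuaud} E. Bahuaud, \emph{Ricci flow of conformally compact
    metrics}, arXiv:1011.2999.

\bibitem{BamlerCusps} R.~H. Bamler, \emph{Stability of hyperbolic
    manifolds with cusps under Ricci flow}, Adv. Math. \textbf{263}
  (2014), 412--467; arXiv:1004.2058.

\bibitem{BamlerSym} R.~H. Bamler, \emph{Stability of symmetric spaces
    of noncompact type under Ricci flow}, Geom. Funct. Anal.
  \textbf{25} (2015), 342--416; arXiv:1011.4267.

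\bibitem{DeTurck} D.~M. DeTurck, \emph{Deforming metrics in the
    direction of their Ricci tensors}, J. Differential Geom.
  \textbf{18} (1983), 157--162.

\bibitem{Grigoryan} A. Grigor'yan, \emph{Integral maximum principle and
    its applications}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{124}
  (1994), 353--362.

\bibitem{HJS} X. Hu, D. Ji, and Y. Shi, \emph{Volume comparison of
    conformally compact manifolds with scalar curvature
    $R\ge-n(n-1)$}, arXiv:1309.5430.

\bibitem{Koiso} N. Koiso, \emph{Non-deformability of Einstein metrics},
  Osaka J. Math. \textbf{15} (1978), 419--433.

\bibitem{Kroencke} K. Kr\"oncke, \emph{Stability of sin-cones and
    cosh-cylinders}, arXiv:1609.05074.

\bibitem{LiYin} H. Li and H. Yin, \emph{On stability of the hyperbolic
    space form under the normalized Ricci flow}, Int. Math. Res. Not.
  IMRN (2010); arXiv:0906.5529.

\bibitem{LS} F. Litzinger and M. Simon, \emph{Ricci--DeTurck flow of
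    almost continuous $L^2$-metrics, and metrics with distributional
    scalar curvature bounded from below}, arXiv:2511.23234.

\bibitem{SSS} O.~C. Schn\"urer, F. Schulze, and M. Simon,
  \emph{Stability of hyperbolic space under Ricci flow}, Comm. Anal.
  Geom. \textbf{19} (2011), 1023--1047; arXiv:1003.2107.

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete
    Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989),
  223--301.

\bibitem{Simon} M. Simon, \emph{Deformation of $C^0$ Riemannian metrics
    in the direction of their Ricci curvature}, Comm. Anal. Geom.
  \textbf{10} (2002), 1033--1074.

\bibitem{Ye} R. Ye, \emph{Ricci flow, Einstein metrics and space
    forms}, Trans. Amer. Math. Soc. \textbf{338} (1993), 871--896.

\end{thebibliography}

\end{document}
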